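\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,esint}
\usepackage[hmargin=2.5cm,vmargin=2.5cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\norm}[1]{\left\| #1\right\|}
\newcommand{\wei}[1]{\langle #1 \rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[A short proof of weighted gradient estimates]{A short proof of weighted $W^{1,p}$-estimates for degenerate and singular elliptic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

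\begin{document}

\begin{abstract}
Cao, Mengesha and Phan proved weighted $L^p$-estimates for the gradient of solutions of divergence form equations whose ellipticity is governed by a Muckenhoupt weight. They assume that the coefficients have small mean oscillation relative to the weight and that the domain is Reifenberg flat. We give a short, self-contained proof of their interior and global theorems. Apart from the energy inequality, the only elliptic estimate used is the weak type $(1,1)$ inequality for the Laplacian in $\R^n$. The rough boundary is removed by subtracting from the solution its mirror image. No compactness argument, Caccioppoli inequality, weighted Sobolev embedding or comparison boundary value problem is needed.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about the Dirichlet problem
\begin{equation}\label{main-eqn}
\left\{
\begin{array}{cccl}
\dv[\A(x)\nabla u] &=& \dv[\F] & \quad\text{in } \Omega,\\
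u &=& 0 & \quad\text{on } \partial\Omega,
\end{array}
\right.
\end{equation}
in a bounded domain $\Omega\subset\R^n$. The matrix $\A:\R^n\to\R^{n\times n}$ is measurable and symmetric. It may degenerate or blow up at the rate of a Muckenhoupt weight $\mu$: for some $\Lambda\in(0,1]$,
\begin{equation}\label{ellip}
\Lambda\mu(x)|\xi|^2\le \wei{\A(x)\xi,\xi}\le\Lambda^{-1}\mu(x)|\xi|^2
\qquad\text{for all }\xi\in\R^n\text{ and a.e. }x\in\R^n .
\end{equation}
Cao, Mengesha and Phan \cite{CMP} showed that, for $1<p<\infty$, the problem is uniquely solvable with
\begin{equation}\label{main-est}
\norm{\nabla u}_{L^p(\Omega,\mu)}\le C\norm{\F/\mu}_{L^p(\Omega,\mu)}
\end{equation}
when the oscillation of $\A$ is small compared with $\mu$ and $\partial\Omega$ is flat enough in the sense of Reifenberg. Our purpose is to give a simpler proof of this theorem and of its interior version.

For $\mu\in A_2$, solvability in the energy space and H\"older continuity of solutions go back to Fabes, Kenig and Serapioni \cite{FKS}. Gradient estimates for large $p$ require more than \eqref{ellip}. This is already so when $\mu=1$, by the example of Meyers \cite{Meyers}; see \cite{CMP,SU} for degenerate examples. In the uniformly elliptic case, \eqref{main-est} was proved by Di Fazio \cite{DiFazio} for VMO coefficients in smooth domains. Byun and Wang \cite{BW} treated small BMO coefficients in Reifenberg flat domains, using the approximation method of Caffarelli and Peral \cite{CP}.

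The proof in \cite{CMP} carries that method over to weighted spaces. In the interior, and again at the boundary, it approximates $u$ by a solution of a constant coefficient problem, through a compactness argument and weighted Sobolev--Poincar\'e inequalities. A Caccioppoli inequality then transfers the approximation to the gradient, and an iteration on the level sets of a weighted maximal function concludes. Phan \cite{Phan} extended the approximation scheme to quasilinear equations. Another approach, with a smallness condition on $\log\A$ and with the weight acting as a multiplier, is due to Balci, Diening, Giova and Passarelli di Napoli \cite{BDGP}. It combines Caccioppoli, reverse H\"older, comparison and decay estimates. Its global version \cite{BBDL} is for domains with small Lipschitz constant. These two papers also find the sharp dependence of the smallness on $p$, which we do not pursue.

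The present proof never approximates $\nabla u$ in an energy norm. It only estimates the measure of the set where $|\nabla u|$ is large, and it has three steps.
\begin{itemize}
\item[(1)] Freezing $\A$ on a ball produces an error that is small in the unweighted space $L^1$, by H\"older's inequality. The weak type $(1,1)$ inequality then bounds $\nabla u$ outside a small set.
\item[(2)] Near $\partial\Omega$, extend $u$ by zero and subtract its reflection across a hyperplane approximating $\partial\Omega$. The difference solves an equation in a \emph{whole} ball. The boundary contributes one more $L^1$ error, namely $\nabla u$ restricted to a thin strip. Thus the boundary case reduces to step (1).
\item[(3)] A single application of Vitali's lemma turns these bounds in measure into an $L^p$-estimate.
\end{itemize}

Several ideas are borrowed. Freezing coefficients together with a weak type $(1,1)$ inequality is the method of Dong and S.~Kim \cite{DSK} for coefficients of Dini mean oscillation. Odd reflection at a flat boundary is classical. The treatment of a Reifenberg boundary as an error supported in a thin strip appears in the work of Dong and D.~Kim \cite{DK1,DK2} and of Choi, Dong and Li \cite{CDL}, who use cut-offs and reflections to pass to boundary value problems on a model domain. Step (3) is a variant of the real variable arguments in \cite{CP,Shen}, written with the exit time of Acerbi and Mingione \cite{AM}. The duality argument for $p<2$ is the one used in \cite{CMP}. What we add is the antisymmetrization in Lemma \ref{reflection}, which needs no boundary condition, and the observation that these $L^1$ arguments suffice for the degenerate problem.

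Section \ref{sec-main} states the theorems. Section \ref{sec-prelim} lists the textbook facts on weights that we use and proves two real variable lemmas, the first of which is step (3). Steps (1) and (2) occupy Section \ref{sec-level}, and the theorems are deduced in Section \ref{sec-proofs}.

\section{Statements of main results}\label{sec-main}

We write $B_r=B_r(0)$, and $tB$ for the ball concentric with $B$ with $t$ times its radius. The norm of a matrix is its operator norm. For a weight $\mu$ we put $d\mu=\mu\,dx$, and
\[
\wei{f}_B=\fint_B f\,dx=\frac1{|B|}\int_Bf\,dx,\qquad \fint_E f\,d\mu=\frac1{\mu(E)}\int_E f\,d\mu .
\]
For $1<p<\infty$, the class $A_p$ consists of the weights with
\[
[\mu]_{A_p}:=\sup_B\,\wei{\mu}_B\,\wei{\mu^{-1/(p-1)}}_B^{\,p-1}<\infty .
\]
By H\"older's inequality, $[\mu]_{A_p}$ is nonincreasing in $p$, and $L^p(U,\mu)\subset L^1(U)$ when $\mu\in A_p$ and $U$ is bounded. The space $W^{1,p}(U,\mu)$ consists of the functions that lie in $L^p(U,\mu)$ together with their weak gradients. The closure of $C_0^\infty(U)$ in it is $W^{1,p}_0(U,\mu)$.

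\begin{definition}
We say that $u$ is a weak solution of
\begin{equation}\label{local-eqn}
\dv[\A\nabla u]=\dv[\F]
\end{equation}
in an open set $U$ if $\int_U\wei{\A\nabla u-\F,\nabla\varphi}\,dx=0$ for all $\varphi\in C_0^\infty(U)$. A weak solution of \eqref{main-eqn} is a weak solution of \eqref{local-eqn} in $\Omega$ that belongs to $W^{1,p}_0(\Omega,\mu)$.
\end{definition}

Following \cite{MW,CMP}, the oscillation of $\A$ on a ball is compared with the mass of the weight:
\[
\Theta(B)=\frac1{\mu(B)}\int_B|\A-\wei{\A}_B|\,dx .
\]
The first theorem is the interior estimate.

\begin{theorem}\label{interior-thm}
Let $p\ge2$, $M_0\ge1$ and $\Lambda\in(0,1]$. There are $\delta>0$ and $C$, depending only on $n,\Lambda,p,M_0$, with the following property. Assume \eqref{ellip}, $[\mu]_{A_2}\le M_0$, and $\Theta(B)\le\delta$ for all balls $B\subset B_2$. If $\F/\mu\in L^p(B_2,\mu)$ and $u\in W^{1,2}(B_2,\mu)$ is a weak solution of \eqref{local-eqn} in $B_2$, then
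\[
\norm{\nabla u}_{L^p(B_1,\mu)}\le C\Big(\mu(B_1)^{\frac1p-\frac12}\norm{\nabla u}_{L^2(B_2,\mu)}+\norm{\F/\mu}_{L^p(B_2,\mu)}\Big).
\]
\end{theorem}

The global estimate holds in the following class of domains.

\begin{definition}
The domain $\Omega$ is $(\delta,R_0)$-Reifenberg flat if for each $z\in\partial\Omega$ and $0<R<R_0$ there are orthonormal coordinates $y$, with origin at $z$, in which
\begin{equation}\label{flat}
B_R\cap\{y_n>\delta R\}\subset B_R\cap\Omega\subset B_R\cap\{y_n>-\delta R\}.
\end{equation}
\end{definition}

\begin{theorem}\label{global-thm}
Let $1<p<\infty$, $M_0\ge1$ and $\Lambda\in(0,1]$. There is $\delta=\delta(n,\Lambda,p,M_0)>0$ with the following property. Assume \eqref{ellip} and $[\mu]_{A_2},[\mu]_{A_p}\le M_0$. Assume also that, for some $R_0>0$, the bounded domain $\Omega$ is $(\delta,R_0)$-Reifenberg flat and
\begin{equation}\label{small}
\Theta(B_r(x))\le\delta\qquad\text{for all }x\in\Omega,\ 0<r<R_0 .
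\end{equation}
Then for every $\F$ with $\F/\mu\in L^p(\Omega,\mu)$, problem \eqref{main-eqn} has exactly one weak solution $u\in W^{1,p}_0(\Omega,\mu)$. It satisfies \eqref{main-est} with $C=C(n,\Lambda,p,M_0,R_0,\diam\Omega)$.
\end{theorem}

\begin{remark}
In \cite{CMP} the smallness is imposed on the right-hand side of the Cauchy--Schwarz inequality
\[
\Theta(B)^2\le\frac1{\mu(B)}\sum_{i,j=1}^n\int_B|a_{ij}-\wei{a_{ij}}_B|^2\mu^{-1}\,dx,\qquad \A=(a_{ij}).
\]
So the hypotheses of \cite{CMP} with parameter $\delta^2$ imply ours with parameter $\delta\le1$. Theorems \ref{interior-thm} and \ref{global-thm} therefore contain the two main theorems of that paper (Theorems 2.5 and 2.7 in its arXiv version), with the same dependence of the constants.
\end{remark}

\section{Preliminaries on weights and weighted norm inequalities}\label{sec-prelim}

From now on $[\mu]_{A_2}\le M_0$. The facts we need about weights are the following; see \cite[Proposition 7.1.5, Theorems 7.2.2 and 7.1.9]{Grafakos}.

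\begin{lemma}\label{weights}
\begin{itemize}
\item[(i)] For every ball $B$ and every set $E\subset B$ of positive measure,
\begin{equation}\label{doubling}
\mu(B)\le M_0\,(|B|/|E|)^2\,\mu(E).
\end{equation}
In particular $\mu(tB)\le M_0t^{2n}\mu(B)$ for $t\ge1$. Taking $E=B\setminus\frac12B$ shows that $\mu(\R^n)=\infty$.
\item[(ii)] There are $\gamma>0$ and $C$, depending only on $n$ and $M_0$, such that
$\wei{\mu^{-1-\gamma}}_B\le C\wei{\mu}_B^{-1-\gamma}$ for every ball $B$.
\item[(iii)] If $1<p<\infty$ and $[\mu]_{A_p}\le M_0$, the Hardy--Littlewood maximal operator $\M$ is bounded on $L^p(\R^n,\mu)$, with norm at most $C(n,p,M_0)$.
\end{itemize}
\end{lemma}

Item (ii) is the reverse H\"older inequality for the $A_2$ weight $\mu^{-1}$, combined with $\wei{\mu^{-1}}_B\le M_0\wei{\mu}_B^{-1}$. Item (iii) is used only in Lemma \ref{hardy}.

The next lemma converts bounds in measure into an $L^p$-bound. The strict inequality $q<2$ is what lets us start from $g\in L^2$ without knowing that $g\in L^p$.

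\begin{lemma}\label{real-variable}
Let $1\le q<2\le p$ and $K\ge1$. There are $\epsilon>0$ and $C$, depending only on $n,M_0,p,q,K$, with the following property. Let $g\in L^2(\R^n,\mu)$ and $h\in L^p(\R^n,\mu)$ be nonnegative and vanish outside a bounded open set $D$. Let $L\ge1$ and $\lambda_0\ge0$. Suppose that for every ball $B$ centered in $D$ and every $\lambda>\lambda_0$,
\begin{equation}\label{density}
\fint_{LB}(g+h)^q\,d\mu\le\lambda^q
\quad\Longrightarrow\quad
\mu(B\cap\{g>K\lambda\})\le\epsilon\,\mu(B).
\end{equation}
Then
\[
\int g^p\,d\mu\le C\Big(\lambda_0^p\,\mu(D)+\int h^p\,d\mu\Big).
\]
\end{lemma}

\begin{proof}
Put $H=g+h$ and fix $\lambda>\lambda_0$. For a.e.\ $x\in\{g>K\lambda\}$, the inequality $\fint_{B_r(x)}H^q\,d\mu>\lambda^q$ holds for small $r$, by Lebesgue's differentiation theorem. It fails for large $r$, uniformly in $x\in D$, because $\mu(\R^n)=\infty$. Among the radii for which it holds, choose one that exceeds half of their supremum. Vitali's lemma selects disjoint balls $B^i$ from those chosen, such that the balls $5B^i$ cover $\{g>K\lambda\}$ up to a null set. By the choice of the radii, \eqref{density} applies to each $5B^i$. Also,
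\[
\lambda^q\mu(B^i)<\int_{B^i}H^q\,d\mu\le\int_{B^i\cap\{H>\lambda/2\}}H^q\,d\mu+\tfrac12\lambda^q\mu(B^i).
\]
Together with \eqref{doubling}, these two facts give
\begin{equation}\label{level}
\mu(\{g>K\lambda\})\le\epsilon\sum_i\mu(5B^i)\le C\epsilon\,\lambda^{-q}\int_{\{H>\lambda/2\}}H^q\,d\mu .
\end{equation}

For $N>0$ let $\Phi(t)=t^2\min\{t,N\}^{p-2}$. Since $\Phi(t)/t^p$ is nonincreasing and $\Phi(t)/t^2$ is nondecreasing, we have $\Phi(at)\le a^p\Phi(t)$ for $a\ge1$, and
\[
\int_0^t\Phi(\lambda)\frac{d\lambda}{\lambda}\ge\frac{\Phi(t)}p,\qquad
\int_0^t\frac{\Phi(\lambda)}{\lambda^{q}}\frac{d\lambda}{\lambda}\le\frac{\Phi(t)}{(2-q)\,t^q}.
\]
Use \eqref{level} for $\lambda>\lambda_0$ and the bound $\mu(\{g>K\lambda\})\le\mu(D)$ for $\lambda\le\lambda_0$. By Fubini's theorem,
\begin{align*}
\frac1{pK^p}\int\Phi(g)\,d\mu
&\le\int_0^\infty\mu(\{g>K\lambda\})\,\Phi(\lambda)\frac{d\lambda}\lambda\\
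&\le\lambda_0^p\,\mu(D)+C\epsilon\int\Phi(2H)\,d\mu
\le\lambda_0^p\,\mu(D)+C\epsilon\int\big(\Phi(g)+h^p\big)\,d\mu ,
\end{align*}
with $C$ independent of $N$ and $\epsilon$. Now $\int\Phi(g)\,d\mu\le N^{p-2}\int g^2\,d\mu<\infty$, so for small $\epsilon$ this term can be absorbed on the left. Let $N\to\infty$.
\end{proof}

The last lemma of this section gives the Poincar\'e inequality and identifies the boundary values. Its proof is the pointwise Hardy inequality of Haj\l asz \cite{Hajlasz} and of Kinnunen and Martio \cite{KM}.

\begin{lemma}\label{hardy}
Let $\Omega$ be bounded and $(\frac14,R_0)$-Reifenberg flat, let $1<p<\infty$, and let $[\mu]_{A_p}\le M_0$. If $u\in W^{1,1}(\R^n)$ vanishes outside $\Omega$ and $\nabla u\in L^p(\R^n,\mu)$, then $u\in W^{1,p}_0(\Omega,\mu)$ and
\[
\norm{u}_{L^p(\Omega,\mu)}\le C(n,p,M_0,R_0,\diam\Omega)\norm{\nabla u}_{L^p(\R^n,\mu)} .
\]
\end{lemma}

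\begin{proof}
Let $d(x)=\dist(x,\R^n\setminus\Omega)$. Let $x\in\Omega$ be a Lebesgue point of $u$, and put $B=B_{2d(x)}(x)$. Apply \eqref{flat} at a boundary point nearest to $x$, with $R=\min\{d(x),R_0/2\}$. It shows that $|B\setminus\Omega|\ge c|B|$, where $c=c(n,R_0,\diam\Omega)>0$. Hence $|\wei{u}_B|\le c^{-1}\fint_B|u-\wei{u}_B|\,dy$. The unweighted $L^1$ Poincar\'e inequality on the balls $2^{-j}B$ now gives
\[
|u(x)|\le|\wei{u}_B|+\sum_{j\ge0}\big|\wei{u}_{2^{-j-1}B}-\wei{u}_{2^{-j}B}\big|\le C\,d(x)\,\M(\nabla u)(x).
\]
By Lemma \ref{weights}(iii), $u/d\in L^p(\Omega,\mu)$ and the stated inequality holds.

The functions $u_k=u\min\{1,(kd-1)_+\}$ have compact support in $\Omega$. They converge to $u$ in $W^{1,p}(\Omega,\mu)$, because $|\nabla(u-u_k)|\le(|\nabla u|+2|u|/d)\chi_{\{d\le2/k\}}$. Finally, the mollifications of $u_k$ and $\nabla u_k$ converge a.e.\ and are dominated by $\M u_k$ and $\M(\nabla u_k)$. So $u_k\in W^{1,p}_0(\Omega,\mu)$, and the same follows for $u$.
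\end{proof}

\section{Interior and boundary level set estimates}\label{sec-level}

\subsection{Weak type estimates for the Laplacian}
Let $\Gamma$ be the fundamental solution of $\Delta$. For $\G\in C_0^\infty(\R^n;\R^n)$ put $\mathcal R\G=\nabla\Gamma*\dv\G$. This is the Fourier multiplier with symbol $\xi\otimes\xi/|\xi|^2$, so the Calder\'on--Zygmund theorem \cite[Theorem 6.2.7]{Grafakos} gives
\begin{equation}\label{CZ}
|\{|\mathcal R\G|>1\}|\le C(n)\norm{\G}_{L^1(\R^n)} .
\end{equation}
We first localize this inequality.

\begin{lemma}\label{local-weak}
There is $K_0=K_0(n)$ with the following property. If $v\in W^{1,1}(B_1)$, $\norm{\nabla v}_{L^1(B_1)}\le1$, $\G\in L^1(B_1;\R^n)$ and $\Delta v=\dv\G$ in $B_1$, then
\begin{equation}\label{weak}
|\{x\in B_{1/2}:|\nabla v|>K_0\}|\le K_0\norm{\G}_{L^1(B_1)} .
\end{equation}
\end{lemma}

\begin{proof}
Taking $K_0\ge|B_1|$, we may assume $\norm{\G}_{L^1(B_1)}\le1$. We work in $B_{7/8}$, where by mollification and Fatou's lemma we may assume that $v$ and $\G$ are smooth. Normalize $\wei{v}_{B_{7/8}}=0$, and fix $\zeta\in C_0^\infty(B_{7/8})$ with $\zeta=1$ on $B_{3/4}$. Then
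\[
\Delta(\zeta v)=\dv(\zeta\G)+k,\qquad k=\wei{2\nabla v-\G,\nabla\zeta}+v\,\Delta\zeta .
\]
The function $k$ vanishes in $B_{3/4}$, and $\norm{k}_{L^1}\le C(n)$ by the Poincar\'e inequality. Hence in $B_{1/2}$ we have $\nabla v=\mathcal R(\zeta\G)+\nabla\Gamma*k$ with $|\nabla\Gamma*k|\le C(n)$. Apply \eqref{CZ}.
\end{proof}

The boundary version follows by antisymmetrization. Let $B_1^\pm=B_1\cap\{\pm x_n>0\}$. Nothing is assumed about the values of $v$ on $\{x_n=0\}$; instead, the gradient in the lower half ball is counted as part of the datum.

\begin{lemma}\label{reflection}
Let $v\in W^{1,1}(B_1)$ with $\norm{\nabla v}_{L^1(B_1)}\le1$, and let $\G\in L^1(B_1;\R^n)$. Suppose that
\[
\Delta v=\dv\G\quad\text{in }B_1^+,\qquad \G=\nabla v\quad\text{in }B_1^- .
\]
Then \eqref{weak} holds with $K_1=2K_0+2$ in place of $K_0$.
\end{lemma}

\begin{proof}
Let $P(x',x_n)=(x',-x_n)$. Given $\varphi\in C_0^\infty(B_1)$, put $\psi=\varphi-\varphi\circ P$, so that $|\psi|\le C|x_n|$. Let $\omega$ be a smooth function equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. The functions $\omega(jx_n)\psi\in C_0^\infty(B_1^+)$ have uniformly bounded gradients, which converge to $\nabla\psi$ pointwise in $B_1^+$ as $j\to\infty$. So $\psi$ is an admissible test function in $B_1^+$. Since $\nabla v-\G=0$ in $B_1^-$, we obtain
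\[
\int_{B_1}\wei{\nabla v-\G,\nabla\varphi-\nabla(\varphi\circ P)}\,dx=0 .
\]
After the substitution $x\mapsto Px$ in the second term, this says that $V=v-v\circ P$ satisfies
\[
\Delta V=\dv[\G-P(\G\circ P)]\quad\text{in the whole ball }B_1 .
\]
Lemma \ref{local-weak}, applied to $V/2$, gives $|\{x\in B_{1/2}:|\nabla V|>2K_0\}|\le K_0\norm{\G}_{L^1(B_1)}$. Now $|\nabla v|\le|\nabla V|+|\G\circ P|$ in $B_1^+$, and $|\nabla v|=|\G|$ in $B_1^-$. Therefore, up to a null set,
\[
\{|\nabla v|>2K_0+1\}\subset\{|\nabla V|>2K_0\}\cup\{|\G\circ P|>1\}\cup\{|\G|>1\},
\]
and Chebyshev's inequality finishes the proof.
\end{proof}

\subsection{The weighted density estimate}
Let $\gamma$ be as in Lemma \ref{weights}(ii). For the rest of the paper we fix $q\in(1,2)$ and $\kappa\in(0,\frac12]$ by
\[
q'=\frac q{q-1}=2+\frac\gamma2,\qquad\kappa=\frac\Lambda2 .
\]
One proposition covers both interior and boundary balls.

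\begin{proposition}\label{one-ball}
Assume \eqref{ellip}. There is $K=K(n,\Lambda,M_0)\ge1$ such that for every $\epsilon>0$ there is $\eta=\eta(\epsilon,n,\Lambda,M_0)\in(0,1)$ with the following property. Let $B$ be a ball with $\Theta(B)\le\eta$, let $u\in W^{1,2}(B,\mu)$, and suppose that one of the following holds.
\begin{itemize}
\item[(a)] $u$ is a weak solution of \eqref{local-eqn} in $B$.
\item[(b)] A hyperplane through the center divides $B$ into half balls $B^\pm$, the function $u$ is a weak solution of \eqref{local-eqn} in $B^+$, and the set $S=\{x\in B^-:\nabla u(x)\ne0\}$ has measure at most $\eta|B|$.
\end{itemize}
Then for every $\lambda>0$,
\[
\fint_B\Big(|\nabla u|+\frac{|\F|}{\eta\mu}\Big)^q d\mu\le\lambda^q
\quad\Longrightarrow\quad
\mu(\{x\in\kappa B:|\nabla u|>K\lambda\})\le\epsilon\,\mu(B).
\]
\end{proposition}

\begin{proof}
Constants in this proof depend only on $n,\Lambda,M_0$. The statement is invariant under translations and dilations, under division of $(u,\F,\lambda)$ by a positive constant, and under division of $(\A,\mu,\F)$ by a positive constant. So we assume $B=B_1$, $\lambda=1$ and $\wei{\mu}_B=1$. Then $\A_0=\wei{\A}_B$ has its eigenvalues in $[\Lambda,\Lambda^{-1}]$, and Lemma \ref{weights}(ii) reads
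\begin{equation}\label{inverse}
\norm{\mu^{-1}}_{L^{2+\gamma}(B,\mu)}\le C .
\end{equation}
In case (a) put $B^+=B$ and $B^-=S=\emptyset$. Define
\[
\G=\F+(\A_0-\A)\nabla u\quad\text{in }B^+,\qquad \G=\A_0\nabla u\quad\text{in }B^- .
\]
The field $\A_0\nabla u-\G$ is divergence free in $B^+$ and vanishes in $B^-$.

\medskip\noindent\emph{Step 1: $\G$ is small in $L^1(dx)$.} We have
\[
|\G|\le|\F|+a\,|\nabla u|\,\mu,\qquad\text{where}\quad a=\frac{|\A-\A_0|+\Lambda^{-1}\chi_S}{\mu}.
\]
The hypotheses give $\norm{a}_{L^1(B,\mu)}\le C\eta$. Since $a\le C(1+\mu^{-1})$, \eqref{inverse} gives $\norm{a}_{L^{2+\gamma}(B,\mu)}\le C$. As $1<q'<2+\gamma$, interpolation yields $\norm{a}_{L^{q'}(B,\mu)}\le C\eta^\theta$ for some $\theta=\theta(\gamma)\in(0,1)$. Moreover $\norm{\nabla u}_{L^q(B,\mu)}\le C$ and $\int_B|\F|\,dx\le C\eta$. By H\"older's inequality with respect to $d\mu$, and by \eqref{inverse},
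\begin{equation}\label{L1}
\int_B|\G|\,dx\le C\eta^\theta,\qquad
\int_B|\nabla u|\,dx\le\norm{\mu^{-1}}_{L^{q'}(B,\mu)}\norm{\nabla u}_{L^q(B,\mu)}\le C .
\end{equation}

\medskip\noindent\emph{Step 2: the level set has small Lebesgue measure.} The matrix $T=(\Lambda\A_0)^{1/2}$ has its eigenvalues in $[\Lambda,1]$. Hence $TB_1\subset B_1$ and $B_\kappa\subset TB_{1/2}$. For $y\in B_1$ put $v(y)=u(Ty)$ and $\widetilde\G(y)=\Lambda T^{-1}\G(Ty)$. Then
\[
\nabla v(y)-\widetilde\G(y)=\Lambda T^{-1}(\A_0\nabla u-\G)(Ty).
\]
In case (a) this field is divergence free in $B_1$. In case (b) it is divergence free in one half of $B_1$ and vanishes in the other half. By \eqref{L1}, $\norm{\nabla v}_{L^1(B_1)}\le C_0$ for a constant $C_0\ge1$, and $\|\widetilde\G\|_{L^1(B_1)}\le C\eta^\theta$. Apply Lemma \ref{local-weak} or, after a rotation, Lemma \ref{reflection} to $v/C_0$. Since $|\nabla v(y)|\ge\Lambda|(\nabla u)(Ty)|$, we find with $K=K_1C_0/\Lambda$ that
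\[
E=\{x\in B_\kappa:|\nabla u|>K\}\qquad\text{satisfies}\qquad|E|\le C\eta^\theta .
\]

\medskip\noindent\emph{Step 3: return to the weight.} By \eqref{ellip}, $\Lambda\mu\le|\A|\le\Lambda^{-1}+|\A-\A_0|$. Integration over $E$ gives $\mu(E)\le C(|E|+\eta)\le C\eta^\theta\mu(B)$. Choose $\eta$ so that $C\eta^\theta\le\epsilon$.
\end{proof}

\section{Interior and global $W^{1,p}$-regularity theory}\label{sec-proofs}

Both theorems follow by checking \eqref{density}. For small balls this is Proposition \ref{one-ball}, and for large balls it is Chebyshev's inequality. Below, $K$ is the constant of Proposition \ref{one-ball}.

\subsection{Proof of the interior estimate}

\begin{proof}[Proof of Theorem \ref{interior-thm}]
Put $L=1/\kappa$ and $C_1=M_0L^{2n}$. Take $\epsilon$ from Lemma \ref{real-variable}, applied with $4^nK$ in place of $K$. Then take $\eta$ from Proposition \ref{one-ball}, applied with $\epsilon/C_1$ in place of $\epsilon$, and set $\delta=\eta$. Let
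\[
D=B_2,\qquad\zeta(x)=(2-|x|)_+,\qquad g=\zeta^n|\nabla u|,\qquad h=\zeta^n\frac{|\F|}{\eta\mu}.
\]
We check \eqref{density}, with the constant $4^nK$, for a ball $B=B_r(x)$ with $x\in B_2$.

Suppose first that $Lr\le\zeta(x)/2$. Then $LB\subset B_2$, and $\zeta(x)/2\le\zeta\le2\zeta(x)$ on $LB$. If $\fint_{LB}(g+h)^q\,d\mu\le\lambda^q$, case (a) of Proposition \ref{one-ball} applies to the ball $LB$ at the level $(2/\zeta(x))^n\lambda$. It gives
\[
\mu(B\cap\{g>4^nK\lambda\})\le\epsilon\,\mu(LB)/C_1\le\epsilon\,\mu(B).
\]

Suppose next that $Lr>\zeta(x)/2$, and put $s=\min\{r,1\}$. Then $\zeta\le(2L+1)s$ on $B$. Since $B_s(x)\subset B\cap B_3$, \eqref{doubling} gives $\mu(B_2)\le M_0(3/s)^{2n}\mu(B)$. Hence
\[
\fint_Bg^2\,d\mu\le C\fint_{B_2}|\nabla u|^2\,d\mu=:\epsilon\lambda_0^2 ,
\]
where the last equality defines $\lambda_0$. By Chebyshev's inequality, \eqref{density} holds for $\lambda>\lambda_0$.

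Lemma \ref{real-variable} now yields
\[
\int_{B_1}|\nabla u|^p\,d\mu\le\int g^p\,d\mu\le C\mu(B_2)^{1-\frac p2}\norm{\nabla u}_{L^2(B_2,\mu)}^p+C\norm{\F/\mu}_{L^p(B_2,\mu)}^p .
\]
Since $p\ge2$, we have $\mu(B_2)^{1-p/2}\le\mu(B_1)^{1-p/2}$, and the theorem follows.
\end{proof}

\subsection{Proof of the global estimate}

\begin{proof}[Proof of Theorem \ref{global-thm}]
\textbf{Case 1: $p\ge2$.} Put $L=8/\kappa^2$ and $C_1=M_0L^{2n}$. Take $\epsilon$ from Lemma \ref{real-variable}, applied with $C_1K$ in place of $K$. Then take $\eta$ from Proposition \ref{one-ball}, applied with $\epsilon/C_1$ in place of $\epsilon$. Set
\[
\delta=\min\{\kappa/8,\ \eta/(3n)\},
\]
which depends only on $n,\Lambda,p,M_0$.

Lemma \ref{hardy} gives the Poincar\'e inequality on $W^{1,2}_0(\Omega,\mu)$. By the Lax--Milgram theorem, \eqref{main-eqn} has a unique solution $u$ in this space, and
\begin{equation}\label{energy}
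\norm{\nabla u}_{L^2(\Omega,\mu)}\le\Lambda^{-1}\norm{\F/\mu}_{L^2(\Omega,\mu)} .
\end{equation}
Extend $u$ and $\F$ by zero. As a limit of functions in $C_0^\infty(\Omega)$, the function $u$ belongs to $W^{1,2}(\R^n,\mu)\cap W^{1,1}(\R^n)$, and $\nabla u=0$ outside $\Omega$. Let
\[
D=\Omega,\qquad g=|\nabla u|,\qquad h=\frac{|\F|}{\eta\mu}.
\]
We check \eqref{density}, with the constant $C_1K$, for a ball $B=B_r(x)$ with $x\in\Omega$.

Suppose first that $R:=Lr<R_0$. We claim that there is a ball $B^*$, centered in $\Omega$, which satisfies (a) or (b) of Proposition \ref{one-ball} and
\begin{equation}\label{nested}
B\subset\kappa B^*,\qquad B^*\subset LB .
\end{equation}
If $\kappa^{-1}B\subset\Omega$, take $B^*=\kappa^{-1}B$. Otherwise there is $z\in\partial\Omega$ with $|x-z|<r/\kappa=\kappa R/8$. In the coordinates of \eqref{flat} at $z$ and at scale $R$, put
\[
z^*=(0,\dots,0,2\delta R)\in\Omega,\qquad B^*=B_{R/2}(z^*)\subset B_R(z).
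\]
Then $|x-z^*|+r\le\kappa R/8+2\delta R+\kappa R/8\le\kappa R/2$, which implies \eqref{nested}. The half ball $B^*\cap\{y_n>2\delta R\}$ lies in $\Omega$. In the other half, $\nabla u$ vanishes outside the strip $\{-\delta R<y_n<2\delta R\}$. This strip meets $B^*$ in a set of measure at most $3n\delta|B^*|\le\eta|B^*|$. So (b) holds, and the claim is proved.

By \eqref{small}, $\Theta(B^*)\le\eta$. If $\fint_{LB}(g+h)^q\,d\mu\le\lambda^q$, then \eqref{nested} and \eqref{doubling} give $\fint_{B^*}(g+h)^q\,d\mu\le(C_1\lambda)^q$. Proposition \ref{one-ball} therefore gives
\[
\mu(B\cap\{g>C_1K\lambda\})\le\epsilon\,\mu(B^*)/C_1\le\epsilon\,\mu(B).
\]

Suppose next that $Lr\ge R_0$. Then $\mu(\Omega)\le M_0(1+L\diam\Omega/R_0)^{2n}\mu(B)$ by \eqref{doubling}. From \eqref{energy} and H\"older's inequality,
\[
\fint_Bg^2\,d\mu\le C\fint_\Omega|\nabla u|^2\,d\mu\le C\Big(\fint_\Omega|\F/\mu|^p\,d\mu\Big)^{2/p}=:\epsilon\lambda_0^2 .
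\]
By Chebyshev's inequality, \eqref{density} holds for $\lambda>\lambda_0$.

Since $\lambda_0^p\,\mu(\Omega)=C\norm{\F/\mu}^p_{L^p(\Omega,\mu)}$, Lemma \ref{real-variable} yields \eqref{main-est}. Lemma \ref{hardy} then shows that $u\in W^{1,p}_0(\Omega,\mu)$. Uniqueness holds because $W^{1,p}_0(\Omega,\mu)\subset W^{1,2}_0(\Omega,\mu)$.

\medskip\noindent
\textbf{Case 2: $1<p<2$.} Take the $\delta$ of Case 1 for the conjugate exponent $p'>2$. Let $u\in W^{1,p}_0(\Omega,\mu)$ be any weak solution of \eqref{main-eqn}. Given $\mathbf g\in L^{p'}(\Omega,\mu)$, let $w\in W^{1,p'}_0(\Omega,\mu)$ be the solution with datum $\mu\mathbf g$ provided by Case 1. By density, each of $u$ and $w$ is an admissible test function in the equation of the other. Since $\A$ is symmetric,
\[
\int_\Omega\wei{\mathbf g,\nabla u}\,d\mu=\int_\Omega\wei{\A\nabla w,\nabla u}\,dx=\int_\Omega\wei{\F,\nabla w}\,dx
\le C\norm{\F/\mu}_{L^p(\Omega,\mu)}\norm{\mathbf g}_{L^{p'}(\Omega,\mu)} .
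\]
Thus every weak solution satisfies \eqref{main-est}. Together with the Poincar\'e inequality of Lemma \ref{hardy}, this proves uniqueness.

For existence, let $u_k\in W^{1,2}_0(\Omega,\mu)\subset W^{1,p}_0(\Omega,\mu)$ be the solution with datum $\F\chi_{\{|\F|\le k\mu\}}$. By \eqref{main-est}, applied to differences, and by Lemma \ref{hardy}, the sequence $(u_k)$ is Cauchy in $W^{1,p}_0(\Omega,\mu)$. Its limit is a weak solution of \eqref{main-eqn}.
\end{proof}

\end{document}
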